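\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ind}{{\tt Ind}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Edge ideals and chordal graphs\\ via induced paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Fr\"oberg's characterization of edge ideals with a linear resolution directly from the definition of a chordal graph. One direction is an induction that joins two nonadjacent vertices with the most common neighbors, and the other is the sign of one coefficient of a Hilbert series. The induction also gives the Betti numbers found by Dochtermann and Engstr\"om. Choosing a longest induced path instead proves that chordal graphs have vertex-decomposable independence complexes. We need neither Hochster's formula nor Dirac's structure theory of chordal graphs.
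\end{abstract}

\section{Introduction}

Fix a field $k$ and let $S := k[x_1,\dots,x_n]$. A simple graph $G$ on $[n]$ determines the \emph{edge ideal} $I_G := (x_ux_v : uv \in E(G))$ and the ring $R_G := S/I_G$. In \cite{DE} Dochtermann and Engstr\"om study these rings through the topology of the independence complex $\Ind(G)$. Their first stated theorem is the result of Fr\"oberg \cite{F} that $I_G$ has a linear resolution exactly when the complement $\bar G$ is chordal, and they refine it to a formula for the Betti numbers. They also prove that $\Ind(G)$ is vertex-decomposable when $G$ itself is chordal.

Those proofs are short because much of the work is done by two quoted theorems. Hochster's formula converts Betti numbers into simplicial homology, and Dirac's theorem \cite{D} supplies a \emph{simplicial} vertex, one whose neighbors form a clique. Other proofs of Fr\"oberg's theorem make different trades. Eisenbud, Green, Hulek and Popescu \cite{EGHP} and Adiprasito, Nevo and Samper \cite{ANS} also pass through simplicial homology. H\`a and Van Tuyl \cite{HT} use splittable ideals and analyze the cycles of an auxiliary graph. The linear quotients of Herzog, Hibi and Zheng \cite{HHZ} come from Dirac's theorem.

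The purpose of this paper is to give short proofs with no such theorem behind them. From graph theory we use one observation, that the neighbors of a vertex along an induced path in a chordal graph are consecutive. To construct resolutions we use only the Koszul complex and the horseshoe lemma.

We proceed as follows. Section 2 contains the definitions and these basic facts. In Section 3 we prove the main result, which combines Theorems 1.1 and 3.2 of \cite{DE}. Here $c(\cdot)$ denotes the number of connected components.

\begin{theorem}(Theorems \ref{linear} and \ref{betti})
Over any field, $I_G$ has a linear resolution if and only if $\bar G$ is chordal. In that case, for $i \geq 1$,
\[ \beta_{i,i+1}(R_G) = \sum_{W \subseteq [n],\ |W| = i+1} \big(c(\bar G[W]) - 1\big). \]
\end{theorem}

The closest earlier argument is obtained by combining Culbertson, Guralnik and Stiller \cite{CGS} with Dochtermann \cite{Doc}. The former complete a chordal graph one edge at a time, and the latter identifies such steps with linear quotients. In \cite{CGS} both the choice of the edge and the chordality of the new graph come from a perfect elimination ordering, and so from Dirac's theorem. Our simplification is that \emph{any} nonadjacent pair with the most common neighbors will do, and that this can be checked directly (Lemma \ref{pair}). The same lemma accounts for the component count. The Betti numbers of Ferrers graphs then follow without the double induction of \cite{DE}.

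In Section 4 we turn to the case that $G$ is chordal and prove Theorem 1.3 of \cite{DE}, found independently by Woodroofe \cite{W}.

\begin{theorem}(Theorem \ref{vd})
The independence complex of a chordal graph $G$ is vertex-decomposable. In particular $R_G$ is sequentially Cohen-Macaulay.
\end{theorem}

Both \cite{DE} and \cite{W} decompose at a neighbor of a simplicial vertex. We keep their induction but use the second vertex of a longest induced path, which replaces Dirac's theorem by two sentences. The results of \cite{DE} on ears and whiskers follow as corollaries. Section 5 contains some remarks on the method and its sources.

\section{Background}

In this section we fix notation and list the facts that the proofs rely on.

\subsection{Graphs and simplicial complexes}

All graphs are finite and simple. We write $N(v)$ for the set of neighbors of $v$, and $N[v] := N(v) \cup \{v\}$. The subgraph induced on $W$ is $G[W]$, and the one induced on the remaining vertices is $G \setminus W$. The length of a path or cycle is its number of edges. A graph is \emph{chordal} if it has no induced cycle of length at least four, a property inherited by induced subgraphs. The following observation is standard.

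\begin{lemma}\label{interval}
Let $p_0 p_1 \cdots p_m$ be an induced path in a chordal graph and let $w$ be a vertex off the path. If $w$ is adjacent to $p_a$ and $p_b$, then it is adjacent to $p_i$ for all $a \leq i \leq b$.
\end{lemma}

\begin{proof}
Otherwise $w$ has neighbors $p_s$ and $p_t$ with $t \geq s+2$ and none between them, and $w p_s \cdots p_t w$ is an induced cycle of length at least four.
\end{proof}

For a vertex $v$ of a simplicial complex $\Delta$, the \emph{deletion} $\del_\Delta(v)$ consists of the faces not containing $v$. The \emph{link} $\lk_\Delta(v)$ consists of those $\sigma \in \del_\Delta(v)$ with $\sigma \cup \{v\} \in \Delta$.

\begin{definition}
Every simplex, including $\{\emptyset\}$, is \emph{vertex-decomposable}. Recursively, so is any complex $\Delta$ with a vertex $v$ whose deletion and link are vertex-decomposable, provided that the facets of $\del_\Delta(v)$ are facets of $\Delta$.
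\end{definition}

The faces of $\Ind(G)$ are the independent sets of $G$. The deletion and link of $v$ in this complex are $\Ind(G \setminus \{v\})$ and $\Ind(G \setminus N[v])$.

A vertex-decomposable complex is shellable \cite[Section 11]{BW}. The Stanley-Reisner ring of a shellable complex is sequentially Cohen-Macaulay over every field, and is Cohen-Macaulay if the complex is also pure \cite[Section III.2]{St}. The Stanley-Reisner ring of $\Ind(G)$ is $R_G$. As in \cite{DE}, we use these implications only to state algebraic consequences of vertex-decomposability.

\subsection{Resolutions of edge ideals}

All modules and maps are $\mathbb{N}^n$-graded, and we identify a set $W \subseteq [n]$ with its indicator vector; see \cite[Chapter 1]{MS}. We write $\beta_{i,W}$ and $\beta_{i,j}$ for the number of basis elements of degree $W$, respectively of total degree $j$, in the $i$th term of the minimal free resolution of $R_G$.

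We call a free resolution $\cdots \to F_1 \to F_0$ \emph{linear} if each $F_i$ is generated in total degree $i+2$. Its matrices then have linear entries, so it is minimal. Thus $I_G$ has a linear resolution exactly when $\beta_{i,j} = 0$ for all $i \geq 1$ and $j \neq i+1$. This includes the case $I_G = 0$. We use two textbook constructions (see \cite{We}).

\begin{itemize}
\item \emph{The Koszul complex.} For $U \subseteq [n]$, the module $S/(x_w : w \in U)$ has a free resolution whose $i$th term has one basis element of degree $T$ for each $i$-subset $T \subseteq U$.
\item \emph{The horseshoe lemma.} If $M' \subseteq M$, and $F'$ and $F''$ are free resolutions of $M'$ and $M/M'$, then $M$ has a free resolution with terms $F'_i \oplus F''_i$.
\end{itemize}

\section{Complements of chordal graphs}

In this section we write $H := \bar G$, so that removing a generator of $I_G$ amounts to adding an edge to $H$. We first choose that edge, then prove Fr\"oberg's theorem and read off the Betti numbers. Finally we specialize to Ferrers graphs.

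\subsection{Linearity and Betti numbers}

\begin{lemma}\label{pair}
Let $H$ be chordal and not complete. Among all pairs of distinct nonadjacent vertices, choose $u,v$ with $C := N(u) \cap N(v)$ as large as possible. Then $C$ is a clique, every induced path from $u$ to $v$ has length two, and $H + uv$ is chordal.
\end{lemma}

\begin{proof}
Two nonadjacent vertices of $C$ would form an induced $4$-cycle with $u$ and $v$, so $C$ is a clique.

Suppose $u = p_0, p_1, \dots, p_m = v$ is an induced path with $m \geq 3$. It is disjoint from $C$, and by Lemma \ref{interval} every vertex of $C$ is adjacent to $p_2$. The nonadjacent vertices $u$ and $p_2$ then have all of $C \cup \{p_1\}$ as common neighbors, contrary to our choice.

An induced cycle of length at least four in $H + uv$ would have to use $uv$, and removing this edge would leave such a path.
\end{proof}

\begin{theorem}\label{linear}
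The ideal $I_G$ has a linear resolution if and only if $H = \bar G$ is chordal.
\end{theorem}

\begin{proof}
Suppose $H$ is chordal. We use induction on the number of edges of $G$, starting from $I_G = 0$. Take $u$, $v$ and $C$ as in Lemma \ref{pair}, let $K := C \cup \{u,v\}$, and let $G'$ be $G$ without the edge $uv$. Its complement $H + uv$ is chordal, so $I_{G'}$ has a linear resolution.

If $w \notin K$ then $wu$ or $wv$ is an edge of $G'$, so $x_wx_ux_v \in I_{G'}$. On the other hand $K$ is a clique of $H+uv$, so no monomial supported in $K$ lies in $I_{G'}$. Hence
\begin{equation}\label{colon}
(I_{G'} : x_ux_v) = (x_w : w \notin K).
\end{equation}
The module $I_G/I_{G'}$ is therefore a copy of $S/(x_w : w \notin K)$ with generator $x_ux_v$, and the Koszul complex gives it a linear resolution. By the horseshoe lemma $I_G$ has one too.

For the converse, count dimensions in degree $U \subseteq [n]$ in the minimal resolution of $R_G$. This shows that $\sum_{W \subseteq U} \sum_i (-1)^i \beta_{i,W}$ equals $\dim_k (R_G)_U$, which is $1$ if $U$ is a (possibly empty) clique of $H$ and $0$ otherwise. By inclusion-exclusion,
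\begin{equation}\label{euler}
\sum_i (-1)^i \beta_{i,W} = \sum_{\text{cliques } U \subseteq W} (-1)^{|W| - |U|}.
\end{equation}
If $H[W]$ is a cycle of length $m \geq 4$, the right side is $(-1)^m(1 - m + m) = (-1)^m$. If $I_G$ also has a linear resolution, the left side is $(-1)^{m-1}\beta_{m-1,W}$. This gives $\beta_{m-1,W} = -1$, which is impossible.
\end{proof}

Keeping track of degrees in the induction gives the Betti numbers.

\begin{theorem}\label{betti}
Let $H = \bar G$ be chordal and let $i \geq 1$. The $i$th Betti numbers of $R_G$ vanish outside the degrees $W \subseteq [n]$ with $|W| = i+1$, and in these degrees $\beta_{i,W} = c(H[W]) - 1$.
\end{theorem}

\begin{proof}
All these numbers are zero if $H$ is complete. In the inductive step above, the Koszul complex adds one basis element of degree $W$ for each $W$ with $W \cap K = \{u,v\}$, and no others.

Passing from $H + uv$ to $H$ adds one component to the subgraph on $W$ if $u,v \in W$ and no path in $H[W]$ joins them. Otherwise it adds none. A shortest such path is induced, so by Lemma \ref{pair} a path exists exactly when $W$ meets $C$. Thus a component is also added exactly when $W \cap K = \{u,v\}$.
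\end{proof}

\subsection{Ferrers graphs}

The \emph{Ferrers graph} $G_\lambda$ of a partition $\lambda_1 \geq \dots \geq \lambda_m \geq 1$ has as its vertices the rows $r_1, \dots, r_m$ and the columns $c_1, \dots, c_{\lambda_1}$. Its edges are the pairs $r_ac_b$ with $b \leq \lambda_a$. A \emph{rectangle} consists of a nonempty set of rows and a nonempty set of columns, with each chosen row adjacent to each chosen column. Its \emph{size} is its number of vertices. The formula below is due to Corso and Nagel \cite{CN}, and the interpretation by rectangles is Theorem 1.2 of \cite{DE}.

\begin{corollary}
The ideal $I_{G_\lambda}$ has a linear resolution. For $i \geq 1$ the number $\beta_{i,i+1}$ counts the rectangles of size $i+1$, and it equals
\[ \sum_{a=1}^m \binom{\lambda_a + a - 1}{i} - \binom{m}{i+1}. \]
\end{corollary}

\begin{proof}
In the complement $H$ the rows form a clique, and so do the columns. An induced cycle of length at least four would therefore have two rows and two columns, with missing diagonals $r_ac_b$ and $r_{a'}c_{b'}$. This requires $b \leq \lambda_a < b' \leq \lambda_{a'} < b$. Hence $H$ is chordal. A nonempty induced subgraph $H[W]$ has two components if $W$ is a rectangle and one otherwise, so Theorem \ref{betti} gives the first two claims.

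A rectangle of size $i+1$ with last row $r_a$ is specified by $i$ vertices among $r_1, \dots, r_{a-1}, c_1, \dots, c_{\lambda_a}$, not all of them rows. There are $\binom{\lambda_a + a - 1}{i} - \binom{a-1}{i}$ choices, and $\sum_{a=1}^m \binom{a-1}{i} = \binom{m}{i+1}$.
\end{proof}

\section{Chordal graphs, ears and whiskers}

Francisco and Van Tuyl \cite{FT} showed that $R_G$ is sequentially Cohen-Macaulay when $G$ is chordal, and \cite{DE} and \cite{W} strengthened this to vertex-decomposability. The following check of the definition appears in both papers, and we include its proof.

\begin{lemma}\label{shed}
If $u \neq v$ and $N[u] \subseteq N[v]$, then every maximal independent set of $G \setminus \{v\}$ is maximal in $G$.
\end{lemma}

\begin{proof}
Such a set contains $u$ or a neighbor of $u$, and hence a neighbor of $v$.
\end{proof}

Finding such a pair $u,v$ is the step for which Dirac's theorem was needed.

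\begin{theorem}\label{vd}
The independence complex of a chordal graph $G$ is vertex-decomposable. In particular $R_G$ is sequentially Cohen-Macaulay.
\end{theorem}

\begin{proof}
We use induction on the number of vertices. If $G$ has no edges then $\Ind(G)$ is a simplex. Otherwise let $u,v$ be the first two vertices of a longest induced path.

A neighbor $w \neq v$ of $u$ lies off the path, and it has a second neighbor on the path, since otherwise it would extend the path. By Lemma \ref{interval} it is adjacent to $v$, and so $N[u] \subseteq N[v]$.

Lemma \ref{shed} now gives the facet condition at $v$, while $\Ind(G \setminus \{v\})$ and $\Ind(G \setminus N[v])$ are vertex-decomposable by induction.
\end{proof}

\subsection{Ears and whiskers}

An \emph{ear} is a new vertex joined to the two ends of an edge, and a \emph{whisker} at $v$ is a new vertex $v'$ joined to $v$ alone. For completeness we deduce Proposition 4.3 and Theorem 4.4 of \cite{DE}, essentially as is done there.

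\begin{corollary}
A cycle with an ear has a vertex-decomposable independence complex.
\end{corollary}

\begin{proof}
Apply Lemma \ref{shed} to the ear $u$ and a neighbor $v$ of it. Removing $v$ leaves a path, so Theorem \ref{vd} applies to both the deletion and the link.
\end{proof}

The algebraic consequences of the next statement are due to Villarreal \cite{V} when $T = V(G)$, and to Francisco and H\`a \cite{FH} in general.

\begin{corollary}
Suppose $G \setminus T$ is chordal, and form $G_T$ by attaching a whisker at each vertex of $T$. Then $\Ind(G_T)$ is vertex-decomposable. If $T = V(G)$ it is also pure, and $R_{G_T}$ is Cohen-Macaulay.
\end{corollary}

\begin{proof}
We use induction on $|T|$, the case $T = \emptyset$ being Theorem \ref{vd}. For $v \in T$ we have $N[v'] \subseteq N[v]$, so Lemma \ref{shed} applies. The graphs $G_T \setminus \{v\}$ and $G_T \setminus N[v]$ have the same form with fewer whiskers, once we count newly isolated vertices in the chordal part. If $T = V(G)$, a maximal independent set contains exactly one vertex of each pair $\{v,v'\}$, which gives purity.
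\end{proof}

\section{Further remarks}

Equation (\ref{colon}) gives a greedy rule for the linear quotients of \cite{HHZ} in the case of edge ideals. Repeatedly delete an edge $uv$ of $G$ for which $|N(u) \cup N(v)|$ is smallest in the current graph. If $\bar G$ is chordal, the reverse of any such sequence is an order of the generators with linear quotients.

Neither of our extremal choices needs to involve a simplicial vertex. In the path $1,2,3,4,5$, Lemma \ref{pair} may select the vertices $2$ and $4$. In the chordal graph on $[6]$ whose edges are the pairs at difference at most two, $5,4,2,1$ is a longest induced path, but $5$ has the nonadjacent neighbors $3$ and $6$.

Apart from these two choices, the ingredients are known. Adding one generator at a time is the method of Herzog and Takayama \cite{HTa}, and (\ref{euler}) is the usual formula for the numerator of the Hilbert series \cite[Chapter 1]{MS}. Completing a chordal graph edge by edge, with each new edge in a unique maximal clique, was used for matrix completion by Grone, Johnson, S\'a and Wolkowicz \cite{GJSW}. The property of induced paths behind Theorem \ref{vd} appears, for example, in \cite{AR}.

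Nonadjacent vertices joined only by induced paths of length two are called a \emph{two-pair}. Their existence in the larger class of weakly chordal graphs is a theorem of Hayward, Ho\`ang and Maffray \cite{HHM}. Spinrad and Sritharan \cite{SS} join two-pairs successively, and Nguyen and Vu \cite{NV} use them to split edge ideals. We have not found the selection rule of Lemma \ref{pair} in the literature, although an observation this elementary may be known to graph theorists.

We have not treated the projective dimension bounds or the generating functions in Sections 5 and 6 of \cite{DE}, which do not assume chordality.

\end{document}
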